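# The cyclicity of a generic cuspidal loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumortier, Roussarie and Sotomayor (1997) described the bifurcations of a generic cuspidal loop, modulo a conjecture on the time function of certain quadratic vector fields. We determine all critical points of the time function of the blown-up quadratic family, for all parameter values. We then prove unconditionally that a generic cuspidal loop has cyclicity exactly four or exactly three, according to one sign. For cycles that follow the loop, the bound four also holds without the Bogdanov–Takens nondegeneracy condition.

## 1. Introduction

### Setting

Let $V_\lambda$, $\lambda\in(\mathbb R^\ell,0)$, be a $C^\infty$ family of planar vector fields. Suppose that $V_0$ has a *cusp*: a zero of multiplicity two whose linear part is nilpotent and nonzero. After a change of coordinates and time, the family has the standard form

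$$\dot x=y,\qquad \dot y=F:=x^2+\mu(\lambda)+y\,f(x,y,\lambda) \tag{1}$$

in a small box $B=[-\delta,\delta]^2$. Put
$$\nu(\lambda)=f(0,0,\lambda),\qquad \sigma=f_x(0,0,0).$$
Then $\mu(0)=\nu(0)=0$. The cusp is of *Bogdanov–Takens type* if $\sigma\ne0$.

A cusp has exactly two separatrices, $y\sim\pm\sqrt{2/3}\,x^{3/2}$, and two hyperbolic sectors [T]. If the separatrices belong to one orbit, its closure $\Gamma$ is a *cuspidal loop*. Set
$$\kappa=\int_\Gamma \operatorname{div}V_0\,dt .$$
This integral converges and does not depend on the area form or the time parametrization. The derivative of the return map along $\Gamma$ is $e^\kappa$.

A closed orbit near $\Gamma$ is *small* if it lies in $B$, and *large* otherwise. The *cyclicity* of $\Gamma$ is the least upper bound for the number of limit cycles in a sufficiently small neighbourhood of $\Gamma$, for sufficiently small $\lambda$.

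We call the unfolding *generic* if $\sigma\kappa\neq0$, $\lambda=(\mu,\nu,\varepsilon)$, and the splitting of the two cusp separatrices of $V_{(0,0,\varepsilon)}$ has opposite nonzero signs for $\varepsilon>0$ and $\varepsilon<0$. The usual transversality assumptions imply this.

### Previous results

Nontrivial polycycles in generic families with at most two parameters have cyclicity at most two; see [Ka]. Cuspidal loops, the simplest singular cycles through a nonelementary point, first appear with three parameters.

Dumortier, Roussarie and Sotomayor [DRS] studied them by blowing up the family. They presented two model bifurcation diagrams, and proved in one case that four limit cycles occur. Their proofs are complete in a large part of the parameter space, and extend to the rest "modulo a conjecture on the time function of certain quadratic planar vector fields".

I know of no later proof of that conjecture, and of no unconditional explicit upper bound for the cyclicity. Zhu and Rousseau [ZR] treat nilpotent points of saddle and elliptic type. Work on Hamiltonian cuspidal loops, such as [TM], concerns $\kappa=0$. The recent preprint [G], which relies on [O], obtains finite cyclicity for all polycycles in generic families, but gives no numerical bound.

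### New results

Blowing up (1) gives the quadratic family

$$Q_{m,n}:\qquad \dot X=Y,\qquad \dot Y=X^2+m+nY .$$

An orbit on which $X\to+\infty$ in both time directions crosses $Y=0$ exactly once (Lemma 1), at a point $(\alpha,0)$. Let $\Omega(m,n)$ be the set of these $\alpha$. Such an orbit is traversed in a finite time $T(\alpha)=T(\alpha;m,n)$.

**Theorem A.** *Let $n\in\mathbb R$.*

1. *If $m>0$, then $\Omega=\mathbb R$ and $T(\pm\infty)=0$. The function $T$ has exactly one critical point, a nondegenerate maximum, with value $T_{\max}(m,n)$.*
2. *If $m\le0$, then $\Omega=(-\infty,\alpha_*)\cup(\sqrt{-m},\infty)$ for some $\alpha_*\le-\sqrt{-m}$. We have $T'>0$ on the first interval and $T'<0$ on the second. Each interval is mapped onto $(0,\infty)$.*
3. *The map $m\mapsto T_{\max}(m,1)$ is a decreasing homeomorphism of $(0,\infty)$.*

**Theorem B.** *Let $\Gamma$ be a cuspidal loop with $\kappa\ne0$, and let $V_\lambda$ be any smooth unfolding. There is a neighbourhood $U$ of $\Gamma$ with the following properties, for small $\lambda$.*

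1. *$V_\lambda$ has at most four large closed orbits in $U$, counted with multiplicity. Each has multiplicity at most three. No assumption on $\sigma$ is needed.*
2. *The total number of closed orbits in $U$, small and large, counted with multiplicity, is at most **four** if $\sigma\kappa<0$ and at most **three** if $\sigma\kappa>0$.*
3. *In every generic unfolding, the bound in (2) is attained by distinct large limit cycles tending to $\Gamma$. So the cyclicity is exactly four or three, respectively.*
4. *Every generic unfolding has large limit cycles of multiplicity three for arbitrarily small $\lambda$. In any unfolding, along any sequence $\lambda\to0$ with such cycles, eventually $\kappa\nu<0$, and $\mu/\nu^4\to m_*$, where $T_{\max}(m_*,1)=|\kappa|$.*

The existence of four cycles in one case is due to [DRS], and is reproved here for completeness. The main new results are Theorem A and the unconditional sharp upper bounds.

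I had access to the abstract of [DRS] but not its full text, so I do not reproduce its formulation of the conjecture. Theorem A describes all critical points of $T$, whose number and type do not depend on how the orbits are parametrized. The proof of Theorem B uses no result of [DRS]. I make no claim about the remaining features of their diagrams.

### Method

The key idea comes from Kristiansen's work on the regularized visible fold [Kr]. After a blow-up, he expresses a transition map through the time of flight of an equation with no known quadrature. He then proves concavity from signs in the first and second variational equations.

We do this for $Q_{m,n}$, with both sections at infinity. The resulting integral of the cube of a positive solution is familiar from the fold computation of Ambrosetti and Prodi [AP]. The use of family blow-up for cuspidal loops is due to [DRS].

### Two quoted results

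**(BT) Bogdanov–Takens theorem** ([B], [RW], [CLW, §4.1]). Let $\sigma\neq0$, and let $\delta$ and $\lambda$ be small. Then (1) has at most one closed orbit in $B$. If it exists, then $\mu<0$, and the orbit is hyperbolic and surrounds $(-\sqrt{-\mu},0)$. It is repelling if $\sigma>0$ and attracting if $\sigma<0$. Its existence requires
$$\tfrac57-o(1)\le \frac{\nu}{\sigma\sqrt{-\mu}}\le 1+o(1)\qquad(\lambda\to0).$$
In particular, the trace at the saddle $(\sqrt{-\mu},0)$ then has the sign of $\sigma$.

**(D) Dulac maps** ([MV, Theorem A]). Consider a smooth family of hyperbolic saddles. Let $\rho$ be the modulus of the stable eigenvalue divided by the unstable one, and suppose $\rho=1$ at the base parameter. Take smooth transversals to a stable and an unstable separatrix, with coordinates vanishing on the separatrices. Near the base parameter, the transition map is
$$\Delta(s)=Cs^\rho+h(s),\qquad h^{(j)}(s)=O(s^{7/4-j})\quad(j=0,1,2).$$
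Here $C>0$ depends continuously on the parameters, and the estimates are uniform. For $|\rho-1|\le1/4$ it follows that $\Delta'=O(s^{-1/2})$ and

$$\log\Delta'=(\rho-1)\log s+\log(C\rho)+O(s^{1/2}),\qquad (\log\Delta')'=\frac{\rho-1}{s}+O(s^{-1/2}). \tag{2}$$

## 2. Passing orbits and rescaling

### Passing orbits

The observations in this subsection apply to (1), and in particular to $Q_{m,n}$.

**Lemma 1.** *An orbit arc that leaves a vertical line towards the left, and ends at its first return to that line, meets $y=0$ exactly once. At that point $x^2+\mu>0$.*

*Proof.* Crossings of $y=0$ are transversal. They alternate between minima of $x$, where $x^2+\mu>0$, and maxima, where $x^2+\mu<0$. The first and last are minima.

If there is a maximum, then $\mu<0$ and the two adjacent minima lie on the transversal $\{y=0,\ x<-\sqrt{-\mu}\}$. The arc between them and the segment joining them bound a Jordan domain. This domain lies strictly to the left of the vertical line and traps the orbit in one time direction, a contradiction. ∎

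Let $a^2+\mu>0$. Call $a$ *passing* if the forward half-orbit of $(a,0)$ stays in $y>0$, and the backward one in $y<0$, until they reach $x=\delta$ within $B$. For $Q_{m,n}$ we require instead that $X\to+\infty$ on both halves. By Lemma 1, $\Omega$ is the set of passing points of $Q_{m,n}$.

Write a half-orbit as a graph $w(x,a)$, where $w=y^2/2$. Then

$$\partial_xw=x^2+\mu+yf,\qquad \partial_aw=-(a^2+\mu)\exp\int_0^tF_y\,dt'<0. \tag{3}$$

The second identity is Liouville's formula. The first shows that $w$ cannot decrease to zero at a point where $x^2+\mu>0$. Since orbits do not cross, we obtain the following, provided the half-orbits do not escape vertically.

**(P)** If $x^2+\mu>0$ for all $x\geq a$, then $a$ is passing. If $\mu\le0$ and $a<-\sqrt{-\mu}$ is passing, then so is every $a'<a$.

For $Q_{m,n}$ there is no vertical escape, because the equation for $w$ has sublinear growth in $w$.

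### Rescaling

Put $x=r^2X$, $y=r^3Y$, $\mu=r^4m$, $\nu=rn$, and divide the field by $r$. We get

$$\dot X=Y,\qquad\dot Y=X^2+m+Yk,\qquad k=n+\frac{f(r^2X,r^3Y,\lambda)-f(0,0,\lambda)}r. \tag{4}$$

This family is smooth in $(r,m,n,\lambda)$, regarded as independent parameters, and equals $Q_{m,n}$ at $r=0$. We use it for $|m|,|n|\le2$ and $X\le L:=\delta/r^2$, with $L=\infty$ if $r=0$.

Put $W=Y^2/2$. For a large constant $M$, define the *core* and the *cone* by
$$\mathcal K=[-2,M]\times[-M^{3/2},M^{3/2}],\qquad \mathcal C=\{M\le X\le L,\ X^3/6\le W\le X^3/2\}.$$

**Lemma 2.** *Fix $M$ large and $\delta$ small. The following hold uniformly for small $r\ge0$ and small $\lambda$.*

*(a) A half-orbit of $(\alpha,0)$, with $|\alpha|\le2$ and $\alpha^2+m>0$, stays in $\mathcal K$ as long as $Y\ne0$ and $X\le M$. If it reaches $X=M$ in this way, then $M^3/6<W<M^3/2$ there.*

*(b) In either half-plane, a solution $W(X;W_0)$ with $W(M)=W_0\in[M^3/6,M^3/2]$ stays in $\mathcal C$. Its derivatives $\partial_{W_0}^jW$ are bounded for each $j\ge1$, and $\partial_{W_0}W$ is bounded below by a positive constant.*

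*(c) Suppose $(r,m,n,\alpha)\to(0,m_0,n_0,\alpha_0)$ along a sequence of passing points with $|\alpha|\le2$. If the time spent in $\mathcal K$ stays bounded, then $\alpha_0\in\Omega(m_0,n_0)$.*

*Proof.* (a) For small $r$ we have $|k|\le3$ on $\mathcal K$. While the half-orbit is in $\mathcal K$,
$$|W-X^3/3|\le \tfrac83+(M+2)(2+3M^{3/2})<M^3/6 .$$
This keeps $|Y|<M^{3/2}$ and gives the assertion at $X=M$.

(b) Write $dW/dX=G:=X^2+m+Yk$. In $\mathcal C$ we have $|Y|\le X^{3/2}$ and $r\sqrt X\le\sqrt\delta$. Hence $k-n=O(rX)$, and $Y^j\partial_Y^jk=O(rX)$ for $j\ge1$. Therefore
$$|G-X^2|\le2+2X^{3/2}+C\sqrt\delta\,X^2<X^2/2,$$
so $\mathcal C$ is invariant for increasing $X$. Since $W\partial_W=\frac12Y\partial_Y$, we also have
$$|\partial_W^jG|\le C_j(1+rX)X^{3/2-3j}\qquad(j\ge1).$$
The integrals of these bounds over $[M,L]$ are bounded uniformly in $r$. The variational equations now give the claims.

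(c) By continuous dependence, the orbit of $Q_{m_0,n_0}$ through $(\alpha_0,0)$ reaches $X=M$ in finite time in both directions, and does so in the cone. By (b) it continues to infinity. Apply Lemma 1. ∎

## 3. Proof of Theorem A

### The domain and the limits of $T$

For $s>0$, scaling gives

$$T(\alpha;m,n)=s\,T(s^2\alpha;s^4m,sn). \tag{5}$$

Thus Lemma 2 with $r=0$ applies, after scaling, near any $(\alpha,m,n)$. It shows that being passing is an open condition in $(\alpha,m,n)$. It also shows that, on either half of a passing orbit,

$$|Y|\asymp X^{3/2},\qquad \partial_\alpha^jW=O(1)\quad(j\ge1,\ X\to\infty), \tag{6}$$

locally uniformly in $(\alpha,m,n)$. The time spent in a tail is $\int^\infty dX/|Y|$. So $T$ is finite and smooth in $\alpha$, and $T$ and its $\alpha$-derivatives are jointly continuous.

Conservation of energy gives $\pm1\in\Omega(0,0)$. By openness and (5), all $\alpha$ of large modulus lie in $\Omega(m,n)$, and $T=O(|\alpha|^{-1/2})$. Together with (P), this gives the stated form of $\Omega$. By Lemma 2(c), $T\to\infty$ at each finite endpoint of $\Omega$.

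### The variational identity

Let $X(t,\alpha)$ be the solution with $X(0)=\alpha\in\Omega$ and $\dot X(0)=0$. Let $(t_-(\alpha),t_+(\alpha))$ be its interval of existence, so that $T=t_+-t_-$. Write $g=\alpha^2+m>0$.

**Lemma 3.** *There are positive bounded functions $\phi_\pm$ on the two half-orbits such that*

$$g\,t_\pm''+4\alpha\,t_\pm'+ng\,(t_\pm')^2-g^2(t_\pm')^3=-2\int_0^{t_\pm}e^{-nt}\phi_\pm^3\,dt. \tag{7}$$

*Proof.* Fix a sign. Move the corresponding blow-up time to $s=0$ by putting
$$z(s,\alpha)=X(t_\pm(\alpha)+s,\alpha),\qquad \phi=\partial_\alpha z,\qquad\psi=\partial_\alpha^2z .$$
After differentiating, we regard $\phi$ and $\psi$ as functions of $t=t_\pm+s$. They satisfy

$$\ddot\phi-n\dot\phi=2X\phi,\qquad \ddot\psi-n\dot\psi=2X\psi+2\phi^2. \tag{8}$$

Consequently

$$\frac d{dt}\Big[e^{-nt}(\phi\dot\psi-\dot\phi\psi)\Big]=2e^{-nt}\phi^3. \tag{9}$$

*Positivity.* On the chosen half-orbit, $s=-\int_z^\infty d\xi/Y(\xi,\alpha)$. Differentiating at fixed $s$ gives $\phi=\Phi(z,\alpha)$, where
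$$\Phi(X,\alpha)=-|Y(X,\alpha)|\int_X^\infty\frac{W_\alpha(\xi,\alpha)}{|Y(\xi,\alpha)|^{3}}\,d\xi .$$
This is positive by (3).

*The end at infinity.* By (6), $\Phi$ and $\Phi_\alpha$ are $O(X^{-2})$, and $\Phi_X=O(X^{-3})$. So $\phi$ and $\psi=\Phi_X\Phi+\Phi_\alpha$ are $O(X^{-2})$. The right sides of (8) are therefore bounded. Since the time interval is finite, $\dot\phi$ and $\dot\psi$ are bounded too. Hence the bracket in (9) tends to zero as $t\to t_\pm$.

*The turning point.* Put $q=t_\pm'$. At $s=-t_\pm(\alpha)$ we have $z=\alpha$, $\dot z=0$ and $\ddot z=g$. Differentiating the first two identities in $\alpha$ gives
$$\phi=1,\qquad\dot\phi=gq .$$
Differentiate once more, using $\ddot\phi=2\alpha+ngq$ from (8):
$$\psi=q\dot\phi=gq^2,\qquad \dot\psi=q\ddot\phi+(gq)'=gq'+4\alpha q+ngq^2 .$$
So the bracket in (9) at $t=0$ equals the left side of (7). Integrating (9) from $0$ to $t_\pm$ proves the lemma. ∎

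### Conclusion

If $T'(\alpha)=0$, then $t_+'=t_-'$. Subtracting the two identities (7) gives

$$g\,T''(\alpha)=-2\int_0^{t_+}e^{-nt}\phi_+^3\,dt-2\int_{t_-}^0e^{-nt}\phi_-^3\,dt<0 .$$

Thus every critical point is a nondegenerate maximum, and $T$ has no local minimum.

If $m>0$, then $T>0$ and $T(\pm\infty)=0$, so there is exactly one critical point. If $m\le0$, then on each component $T$ tends to $0$ at one end and to $\infty$ at the other. A local maximum would force a local minimum, so there is no critical point. This proves (1) and (2).

For (3), let $m_2>m_1>0$ and compare half-orbits starting at the same $(\alpha,0)$. Just to the right of $\alpha$ we have $W_2>W_1$. The graphs cannot meet later, since at a first meeting $(W_2-W_1)'=m_2-m_1>0$. Hence $T$, and so $T_{\max}$, is strictly decreasing in $m$.

The function $T_{\max}$ is continuous because the maximum is nondegenerate. By (5),
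$$T_{\max}(m,1)=m^{-1/4}\,T_{\max}(1,m^{-1/4})\to0\qquad(m\to\infty).$$
Finally $0\notin\Omega(0,1)$, so Lemma 2(c) gives $T(0;m,1)\to\infty$ as $m\downarrow0$. ∎

## 4. The displacement function

The change $(t,y)\mapsto(-t,-y)$ preserves the form (1) and reverses the signs of $\kappa$, $\sigma$ and $\nu$. **From now on we assume $\kappa<0$.**

Choose $\delta$ so small that $\Gamma\cap B$ consists of the cusp and its two local separatrices. Let $\Sigma_\pm\subset\{x=\delta,\ \pm y>0\}$ be short segments around them, with coordinate $w$. The flow along the rest of $\Gamma$ defines a smooth map $R=R_\lambda$ from $\Sigma_+$ to $\{x=\delta,\ y<0\}$, with $R'>0$. The coordinate $w$ measures flux. So, for an area form extending $dx\wedge dy$, the value of $\log R_0'$ at $\Gamma$ is the divergence integral over $\Gamma\setminus B$.

Fix a small $a_0>0$, and take $\lambda$ small in terms of $a_0$. Then $\pm a_0$ are passing. Their orbits and two segments of $\Sigma_\pm$ bound a compact region $\mathcal D\subset B$. Orbits enter $\mathcal D$ only through $\Sigma_-$ and leave only through $\Sigma_+$.

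Let $I$ be the set of passing points in $[-a_0,a_0]$. By (P), $I=[-a_0,a_0]$ if $\mu>0$. If $\mu\le0$, then $I=I^-\cup I^+$, where
$$I^-=[-a_0,a_*),\qquad I^+=(x_S,a_0],\qquad x_S=\sqrt{-\mu},\qquad a_*\le-x_S .$$
In this case we write $S=(x_S,0)$, and $\operatorname{tr}S=f(x_S,0,\lambda)$ for the trace at $S$.

For $a\in I$, let $A_\pm(a)$ be the values of $w$ at which the orbit meets $\Sigma_\pm$. We have $A_\pm'<0$ by (3). Since the orbits are nested, $A_\pm$ are decreasing on all of $I$. Define
$$d=R(A_+)-A_-,\qquad E=\log\frac{R'(A_+)A_+'}{A_-'} .$$
Then

$$d'=A_-'\,(e^E-1). \tag{10}$$

Thus $d'$ and $E$ have opposite signs, and the same zeros with the same multiplicities.

If $U$ is small, a large closed orbit in $U$ enters $\mathcal D$ through $\Sigma_-$. It must leave through $\Sigma_+$, so it is passing by Lemma 1. A closed orbit meets a transversal segment at most once. Hence large closed orbits in $U$ correspond to zeros of $d$, with the same multiplicities. Conversely, each zero of $d$ gives a large closed orbit.

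Now rescale, with $\mu=r^4m$, $\nu=rn$, $a=r^2\alpha$ and $|m|,|n|,|\alpha|\le2$. Let $W_\pm(\alpha)$ be the values of $W$ at $X=M$, and let $\tau(\alpha)$ be the rescaled time spent in the core. The chain rule and (3) give

$$E=\log\frac{W_+'}{W_-'}+e_+(W_+)+e_-(W_-),\qquad \log\frac{W_+'}{W_-'}=(n+O(r))\,\tau. \tag{11}$$

Here $e_+(W_0)=\log\partial_{W_0}W(L;W_0)+\log R'(r^6W(L;W_0))$ is computed in $Y>0$, and $e_-(W_0)=-\log\partial_{W_0}W(L;W_0)$ in $Y<0$.

**Lemma 4.**

*(a) Let $\lambda\to\lambda_*$, where $\lambda_*$ is small and $\mu(\lambda_*)=\nu(\lambda_*)=0$. Let $a\to0$ with $a\in I$. Then the half-orbits of $(a,0)$ converge to the cusp separatrices of $V_{\lambda_*}$, and $d(a)$ converges to their splitting.*

*Next let $\lambda\to0$, $r\to0$ and $(m,n)\to(m_0,n_0)$.*

*(b) The functions $e_\pm$ are bounded in $C^3[M^3/6,M^3/2]$, and*
$$e_+(W_+)+e_-(W_-)\to\kappa+n_0\big(\theta_+(W_+)+\theta_-(W_-)\big)$$
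*in $C^2$ as functions of $(W_+,W_-)$. Here $\theta_\pm$ are the times that $Q_{m_0,n_0}$ spends in the two tails $X\ge M$.*

*(c) $E(r^2\alpha)\to\kappa+n_0T(\alpha;m_0,n_0)$ in $C^2$ on compact subsets of $\Omega(m_0,n_0)$.*

*Proof.* In the original coordinates, a solution in the cone satisfies $x^3/6\le w\le x^3/2$ on $[Mr^2,\delta]$. As $r\to0$ and $\lambda\to\lambda_*$, any subsequential limit is an orbit of $V_{\lambda_*}$ satisfying these inequalities on $(0,\delta]$. It is therefore a separatrix. Taking $r=\max(|a|^{1/2},|\mu|^{1/4},|\nu|)$ and using Lemma 2(a) proves (a).

The $C^3$ bounds in (b) follow from Lemma 2(b). So it suffices to prove pointwise convergence. We have
$$e_++e_-=\log R'(A_+)+\sum_\pm\int_{Mr^2}^\delta\frac{F_y-\nu}{|y|}\,dx+n\sum_\pm\int_M^L\frac{dX}{|Y|}.$$
In the cone $F_y-\nu=O(x)$. Thus the first integrand is $O(x^{-1/2})$, and the second is $O(X^{-3/2})$. By dominated convergence and the previous paragraph, the first two terms together tend to $\kappa$. The last tends to $n_0(\theta_++\theta_-)$.

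For $|\alpha|\le2$, (c) follows from (b), (11) and smooth dependence in the core. The bounds on $\alpha,m,n$ can be removed by replacing $r$ with a constant multiple of $r$, since $nT$ is invariant under (5). ∎

### Orbits close to an almost neutral saddle

Let $0<c\le1/2$. The field $Q_{-c^2,0}$ has the first integral
$$H=Y^2/2-X^3/3+c^2X .$$
Its saddle is $(c,0)$. The two left separatrices form a loop through $(-2c,0)$, and the two right ones go to infinity. Thus $\Omega=(-\infty,-2c)\cup(c,\infty)$.

Consider (4) with $(r,m,n,\lambda)$ near $(0,-c^2,0,0)$. Let $\rho$ be the ratio of its saddle, so that $\rho<1$ exactly when $\operatorname{tr}S>0$. Let $W_\pm^0$ be the values of $W$ where the right separatrices meet $X=M$. Let $\alpha_+$ and $\alpha_-$ be the points near $-2c$ where the left stable and left unstable separatrices, respectively, meet the axis.

*Right branch.* For $\alpha$ near $c$, put $s=W_-^0-W_->0$. Then $ds/d\alpha>0$, and $W_+=W_+^0-\Delta_0(s)$, where $\Delta_0$ is a Dulac map of exponent $\rho$. At the base parameter $\Delta_0(s)=s$. By (2), (11) and Lemma 4(b),

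$$E=\kappa+(1-\rho)|\log s|+o(1),\qquad \frac{dE}{ds}=-\frac{1-\rho}s+O(s^{-1/2}). \tag{12}$$

*Left branch.* A point $\alpha$ near $-2c$ is passing exactly when both $s_\pm:=\alpha_\pm-\alpha$ are positive. Then $W_\pm=W^0_\pm+\Delta_\pm(s_\pm)$. Here $\Delta_\pm$ are Dulac maps in forward and backward time, with exponents $\rho^{\pm1}$. At the base parameter $\Delta_+=\Delta_-$. With $s=\min(s_+,s_-)$, we get in the same way

$$\begin{aligned}E&=\kappa+(1-\rho)\big(|\log s_+|+\rho^{-1}|\log s_-|\big)+o(1),\\ \frac{dE}{d\alpha}&=(1-\rho)\Big(\frac1{s_+}+\frac1{\rho s_-}\Big)+O(s^{-1/2}).\end{aligned} \tag{13}$$

The $O$-terms in (12) and (13) are uniform. The terms $o(1)$ are uniformly bounded. They tend to zero as the parameters tend to the base parameter and $s$, respectively both $s_\pm$, tend to zero.

## 5. The zeros of $E$

**Proposition 5.** *If $a_0$ is small enough, then for all small $\lambda$ the following hold.*

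*(i) $E$ has at most two zeros in $I$, counted with multiplicity.*

*(ii) If $\mu\le0$, then $E'>0$ at every zero in $I^-$, and $E'<0$ at every zero in $I^+$. If there is such a zero, then $\operatorname{tr}S>0$.*

*Proof.* Take any sequence $\lambda_i\to0$, and nonempty sets $Z_i$ of zeros of $E_{\lambda_i}$ with $\sup_{a\in Z_i}|a|\to0$. It suffices to prove the assertions for the zeros in $Z_i$ along a subsequence. Indeed, failure of the proposition would give such a sequence violating them for every $i$. We pass to subsequences freely.

**Step 1: the scale.** Let $u_i=\max(|\mu_i|^{1/4},|\nu_i|)$. We claim that there is $K\ge2$ with $|a|\le K^2u_i^2$ for all $a\in Z_i$ and all large $i$.

Otherwise there are nonzero $a_i\in Z_i$ with $u_i^2/|a_i|\to0$. Rescale with $r=|a_i|^{1/2}$. Then $(m,n)\to(0,0)$ and $\alpha=\pm1\in\Omega(0,0)$. Lemma 4(c) gives $E(a_i)\to\kappa\ne0$, a contradiction.

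Also $u_i>0$, since $a=0$ is not passing when $\mu=0$. Now rescale with $r=Ku_i$. We may assume $(m,n)\to(m_0,n_0)\ne(0,0)$. We have $|m_0|\le1/16$, and all the zeros satisfy $|\alpha|\le1$.

**Step 2: the case $n_0\ne0$.** By (11) and Lemma 4(b), $\tau$ is bounded at the zeros. By Lemma 2(c), the rescaled zeros eventually lie in a fixed compact subset of $\Omega(m_0,n_0)$. Near this set, $E(r^2\alpha)$ converges in $C^2$ to $\kappa+n_0T$.

The limit has a zero, so $n_0>0$. By Theorem A, it has either at most two zeros, all simple, or a single zero with nonzero second derivative. Rolle's theorem gives (i).

If $\mu_i\le0$, then $m_0\le0$. The zeros in $I^-$ and $I^+$ accumulate in the left and right components of $\Omega$, respectively. Theorem A(2) gives the signs of $E'$. Finally, $\operatorname{tr}S=r(n+O(r))>0$.

**Step 3: the case $n_0=0$.** Take any convergent sequence of rescaled zeros, $\alpha_i\to\alpha_0$. By Lemma 4(c) and $\kappa\ne0$, we have $\alpha_0\notin\Omega(m_0,0)$. As $m_0\neq0$, this means $m_0=-c^2<0$ and $\alpha_0\in[-2c,c]$.

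For zeros in $I^+$, it follows that $\alpha_0=c$.

For zeros in $I^-$, we have $\alpha_0\le-c$, and the forward half-orbit crosses $X=c$. Along it, $dH/dX=m+c^2+Yk=o(1)$ in the core. Hence $H(\alpha_0,0)\ge H(c,0)=H(-2c,0)$. Since $H(\cdot,0)$ is strictly decreasing on $[-2c,-c]$, we get $\alpha_0=-2c$.

So (12) or (13) applies, with $s\to0$. In either case $E=0$ forces
$$(1-\rho)|\log s|\ge|\kappa|/3$$
for large $i$. Thus $\rho<1$, that is, $\operatorname{tr}S>0$. Moreover
$$\frac{1-\rho}{s}\ge\frac{|\kappa|}{3s|\log s|}\gg s^{-1/2}.$$
The leading terms in (12) and (13) therefore determine the sign of $E'$. The sequence of zeros was arbitrary, so this proves (ii) for all zeros tending to $0$.

On an interval, a function whose derivative has one fixed nonzero sign at all its zeros has at most one zero. Hence (i) follows. ∎

At $\lambda=0$ the trace vanishes, so $E$ has no zeros. By Lemma 4, $E\to\kappa<0$ and $d\to0$ as $a\to0^\pm$. By (10), $d(a)$ then has the sign of $a$. Therefore, for small $\lambda$,

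$$d(-a_0)<0<d(a_0), \tag{14}$$

and all zeros of $d$ tend to $0$ as $\lambda\to0$. By Lemma 4(a), the corresponding cycles tend to $\Gamma$ in the Hausdorff metric.

## 6. The upper bounds

### Proof of Theorem B(1)

Apply Rolle's theorem, using (10) and Proposition 5. If $\mu>0$, then $I$ is an interval and $d$ has at most three zeros. If $\mu\le0$, then $d'$ has at most one zero on each of $I^\pm$, and that zero is simple. So $d$ has at most two zeros on each. All these counts include multiplicity. ∎

### Proof of Theorem B(2)

**Lemma 6.** *Let $\sigma\ne0$. If $d$ has four zeros, counted with multiplicity, then $\sigma>0$ and there is no small closed orbit.*

*Proof.* We must have $\mu\le0$, with two zeros on each of $I^\pm$. So $E$ vanishes on each, and $\operatorname{tr}S>0$.

By Proposition 5(ii), $d$ first increases and then decreases on $I^-$. It first decreases and then increases on $I^+$. Hence its one-sided limits satisfy $d(a_*^-)<0<d(x_S^+)$. By monotonicity of $A_+$ and $R$,
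$$A_-(a_*^-)>R(A_+(a_*^-))\ge R(A_+(x_S^+))>A_-(x_S^+).$$
Thus an open interval of points of $\Sigma_-\cap\mathcal D$ is omitted by $A_-$. By Lemma 1, their forward orbits never leave $\mathcal D$.

The point $S$ is a saddle, or a saddle-node with a positive eigenvalue. So at most two nonconstant orbits converge to it in forward time. Choose a trapped orbit $\gamma$ that does not.

If $\mu=0$, then $x$ has no local maximum along $\gamma$. It is eventually monotone, so $\gamma$ converges to the only equilibrium $S$. This is excluded, so $\mu<0$. The second equilibrium $N=(-x_S,0)$ has positive Jacobian determinant.

Suppose $S\in\omega(\gamma)$. Then $\omega(\gamma)$ contains a stable and an unstable separatrix of $S$. The right separatrices leave $\mathcal D$, so these are the left ones. The point $N$ is a sink, a source or monodromic, and cannot be a vertex of such a limit set. By the Poincaré–Bendixson theorem, the left separatrices form a loop. But $\gamma$ comes from $\Sigma_-$, so it lies outside this loop. On passing close to $S$, it then follows the right unstable separatrix out of $\mathcal D$, a contradiction.

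Hence $\omega(\gamma)$ is $N$ or a small closed orbit.

If $\sigma<0$, then (BT) and $\operatorname{tr}S>0$ exclude small closed orbits. Also $N$ is a source, since $f(-x_S,0,\lambda)>f(x_S,0,\lambda)>0$. Both possibilities are excluded, so $\sigma>0$.

If a small closed orbit existed, then by (BT) it would be unique and repelling, and would surround $N$. This again excludes both possibilities. ∎

Suppose $\sigma>0$, that is, $\sigma\kappa<0$. Either there are four large cycles and no small one, or there are at most three large cycles and at most one small one. The total is at most four.

Suppose $\sigma<0$. By Lemma 6 there are at most three large cycles. If a small cycle exists, then $\mu<0$ and $\operatorname{tr}S<0$ by (BT). Then $E$ has no zeros, so there are at most two large cycles. The total is at most three. ∎

## 7. Sharpness and triple cycles

### The location of triple cycles

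A triple zero of $d$ is a double zero of $E$. Apply the proof of Proposition 5 to a sequence of such zeros with $\lambda\to0$. Step 3 gives only simple zeros. So every subsequential limit falls under Step 2, with $n_0>0$, $m_0>0$ and
$$-\kappa=n_0T_{\max}(m_0,n_0)=T_{\max}(m_0/n_0^4,1).$$
Hence eventually $\nu>0$, and $\mu/\nu^4\to m_*$ by Theorem A(3).

For the rest of the section, the unfolding is generic. Replacing $\varepsilon$ by $-\varepsilon$ if necessary, assume the splitting has the sign of $\varepsilon$. Fix an arbitrarily small $\varepsilon_0>0$. Lemma 4(a) gives:

**(S)** If $\mu$, $\nu$ and $a\in I$ are small enough in terms of $\varepsilon_0$, then at $\varepsilon=\pm\varepsilon_0$ the value $\pm d(a)$ is bounded below by a positive constant.

### Three cycles, and a triple cycle

Set $\nu=r$ and $\mu=r^4m$, and consider the rectangle
$$m_*/2\le m\le2m_*,\qquad|\varepsilon|\le\varepsilon_0 .$$
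Take $\varepsilon_0$ small, and then $r$ small. By Lemma 4(c) and Theorem A, $E$ has a nondegenerate local maximum at a point $\hat a=O(r^2)$ that depends continuously on $(m,\varepsilon)$. Moreover $E(\hat a)>0$ on the side $m=m_*/2$, and $E(\hat a)<0$ on the side $m=2m_*$. By (S), $d(\hat a)$ has opposite signs on the sides $\varepsilon=\pm\varepsilon_0$.

The Poincaré–Miranda theorem gives a parameter with $d(\hat a)=E(\hat a)=0$. There $E'(\hat a)=0\neq E''(\hat a)$, so the cycle has multiplicity three. This completes the proof of B(4).

On the side $m=m_*/2$, choose $\varepsilon$ with $d(\hat a)=0$. Then $d'(\hat a)<0$. By (14), $d$ has another zero on each side of $\hat a$. So three distinct large cycles occur, for either sign of $\sigma$.

### Four cycles when $\sigma>0$

Fix a small $r$ and set $\mu=-r^4/4$, so that $c=1/2$. Consider the rectangle
$$0\le\nu\le\sigma r^2,\qquad|\varepsilon|\le\varepsilon_0 .$$
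Here $0\le n\le\sigma r$, and $k=n+r\sigma X+O(r^2)$ in the core. Thus $\operatorname{tr}S>0$, and $4/5<\rho<1$ throughout the rectangle.

Define the continuous functions
$$\beta=\alpha_--\alpha_+,\qquad b=d(x_S^+).$$
They measure the splittings of the small and large saddle loops. Integrating $dH=Yk\,dX$ along the left separatrices gives
$$H(\alpha_-,0)-H(\alpha_+,0)=\oint(n+r\sigma X)Y\,dX+o(r)=\mathcal A\,\big(n-\tfrac57c\,\sigma r\big)+o(r).$$
The integral is over the unperturbed loop $Y^2=\frac23(X-c)^2(X+2c)$, whose interior has area $\mathcal A>0$ and centroid at $X=-5c/7$.

So $\beta$ has opposite signs on the sides $\nu=0$ and $\nu=\sigma r^2$. By (S), $b$ has opposite signs on the other two sides. For each small $\eta>0$, the Poincaré–Miranda theorem gives a parameter $\lambda_\eta$ with
$$\beta=\eta,\qquad b=\eta^2 .$$

At this parameter $a_*=r^2\alpha_+$, and $A_+(a_*^-)=A_+(x_S^+)$. By (D) and Lemma 2(b),
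$$A_-(a_*^-)-A_-(x_S^+)\ge C_1\Delta_-(\eta)\ge C_2\eta^{5/4},$$
with positive constants independent of $\eta$. For small $\eta$, therefore,
$$d(a_*^-)\le\eta^2-C_2\eta^{5/4}<0,\qquad d(x_S^+)=\eta^2>0 .$$

Along a sequence $\eta\to0$, the parameters $\lambda_\eta$ converge to some $\bar\lambda$ with $\beta=b=0$. At $\bar\lambda$, $d$ tends to zero at the inner endpoints of both $I^-$ and $I^+$. Since $\rho<1$, formulas (12) and (13) show that $E\to+\infty$ at these endpoints, so $d'<0$ near them. Hence there are $a_1\in I^-$ and $a_2\in I^+$ with $d(a_1)>0>d(a_2)$. These inequalities persist at $\lambda_\eta$ for small $\eta$ in the sequence.

Together with (14), this gives the following signs at $\lambda_\eta$:

| point | $-a_0$ | $a_1$ | $a_*^-$ | $x_S^+$ | $a_2$ | $a_0$ |
|---|---|---|---|---|---|---|
| sign of $d$ | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ |

So $d$ has two zeros in $I^-$ and two in $I^+$.

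All the closed orbits constructed in this section are isolated, by B(1). Since $\varepsilon_0$ and $r$ can be taken arbitrarily small, they tend to $\Gamma$. This proves B(3) and completes the proof of Theorem B. ∎
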